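\documentclass[aps,prl,twocolumn,amssymb,amsmath,nofootinbib]{revtex4-1}

\begin{document}

\title{\Large Coleman-Weinberg Higgs to All Orders in the Hidden Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidden scalars can break the electroweak symmetry without a Higgs mass term by driving the Higgs quartic coupling negative, and a hidden gauge interaction can postpone the resulting Landau pole. This mechanism has been studied at low loop order, but it needs a gauge coupling too large for that expansion. We solve it to all orders in the hidden couplings when they are at a fixed point, and at large $N$ also when the hidden quartic coupling runs. The Higgs potential depends only on the dimension $\Delta$ of the portal operator and on one ratio of couplings. If no hidden state lies below the Higgs boson, reaching the Planck scale requires $\Delta\lesssim 4/3$. Before standard model loops, the effective cubic and quartic self-couplings are then enhanced by 22--50\% and 59--125\%, with the lower ends set by unitarity. We also construct a supersymmetric hidden sector with exactly known $\Delta$ that reaches the Planck scale under perturbative control, at the price of a light composite scalar.
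\end{abstract}

\maketitle

\noindent
{\bf Introduction.}
The Higgs boson mass $m_h\simeq125$ GeV~\cite{LHC} and the vacuum expectation value (vev) $v\simeq246$ GeV locate the minimum of the Higgs potential and give its curvature. They leave its shape open. With $H^T=(0,\phi)/\sqrt2$, the shape is described by the effective couplings
\begin{equation}
\lambda^{(2)}=\frac{V_{\rm eff}''}{2v^2},\quad
\lambda^{(3)}=\frac{V_{\rm eff}'''}{6v},\quad
\lambda^{(4)}=\frac{V_{\rm eff}''''}{6},
\label{defs}
\end{equation}
evaluated at $\phi=v$, and by the ratios $\kappa_j=\lambda^{(j)}/\lambda^{(2)}$. In the standard model (SM) at tree level, all three couplings equal $\lambda_{\rm SM}=m_h^2/2v^2\simeq0.129$.

If the potential has no mass term and the minimum is produced by the Coleman-Weinberg (CW) mechanism~\cite{CW}, then $\kappa_3=5/3$ and $\kappa_4=11/3$ at leading order. Singlet scalars coupled to $H^\dagger H$ can do this~\cite{EQ}, but they lead to a Landau pole at a few tens of TeV or below~\cite{Endo,Helmboldt}. Chway, Derm\'\i\v sek, Jung and Kim~\cite{CDJK} proposed to charge the singlets under a hidden $SU(N)$, whose coupling $g$ suppresses the portal at high energies. They gave a numerical example that reaches the Planck scale at one loop, and found $\kappa_3\approx1.2$ and $\kappa_4\approx1.4$ at two loops. The example needs $p\equiv Ng^2/16\pi^2=0.35$, and we will see that its gauge running does not survive at two loops. Later calculations of the self-couplings in scale invariant models~\cite{Endo,Hashino,Braathen} also rely on the loop expansion.

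In this letter we solve the mechanism of Ref.~\cite{CDJK} without expanding in the hidden couplings. Let the hidden sector be conformal at short distances, let $\Delta<2$ be the dimension of the operator coupled to $H^\dagger H$, and set $k=(4-\Delta)/\Delta$. We find
\begin{align}
\kappa_3&=1+\tfrac23\,k\eta^2,\nonumber\\
\kappa_4&=1+4k\eta^2-\tfrac43\,k\eta^3\,(2+2k-3k\eta),
\label{main}
\end{align}
where $\eta$ is given by Eq.~(\ref{eta}) below. If all hidden couplings are at the fixed point, then $\eta=1/k$ and the result holds for any gauge group and matter content. If the hidden quartic coupling runs, it holds at large $N$. When the Higgs boson is the lightest state in its channel, perturbativity of its quartic coupling up to the Planck scale requires $\eta\le1/2$. Together with the absence of a mass term, this gives
\begin{equation}
\Delta\le\frac43,\qquad
\frac{11}{9}\le\kappa_3\le\frac32,\qquad
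\frac{43}{27}\le\kappa_4\le\frac94 .
\label{window}
\end{equation}
These results are exact in the hidden sector and omit SM loops, the largest of which we add later. We also give a sufficient condition for reaching the Planck scale, and a hidden sector for which this can be verified at weak coupling.

Several ingredients are known. Higgs portals to conformal sectors were studied in Refs.~\cite{Fox,Delgado}, the latter including the spectral function of the Higgs field. Lee~\cite{Lee} postulated a two-field potential with a fractional power and noticed that it breaks the electroweak symmetry; our supersymmetric model generates that potential. The cubic coupling of a potential made of two powers is familiar from dilaton physics~\cite{GGS}, and the large $N$ treatment of double-trace couplings is standard~\cite{DT}. In contrast to confining hidden sectors~\cite{HurKo}, ours has no scale until the Higgs field supplies one.

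Write the portal term in the potential as $\xi\,H^\dagger H\,\mathcal O$. A constant Higgs field acts on the hidden sector as a source $J=\xi\phi^2/2$ for $\mathcal O$. If $\mathcal E(J)$ is the exact hidden ground state energy density, then without SM loops
\begin{equation}
V_{\rm eff}=\tfrac14\lambda\phi^4+\mathcal E(J).
\label{Veff}
\end{equation}
For $\Delta<2$, integrated correlators of two or more $\mathcal O$'s converge at short distances. Thus $\mathcal E$ needs no $J^2$ counterterm, and $\lambda$ is the value that the quartic coupling approaches above the weak scale. Define
\begin{equation}
\omega=-\frac{d\mathcal E}{dJ}=-\langle\mathcal O\rangle,\qquad
\eta=\frac{d\ln\omega}{d\ln J}.
\end{equation}
With $u=\phi^2$ we have $\partial_uV_{\rm eff}=(\lambda u-\xi\omega)/2$. At the minimum, therefore,
\begin{equation}
\lambda v^2=\xi\omega,\qquad \lambda^{(2)}=(1-\eta)\,\lambda .
\label{min}
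\end{equation}

The curvature can be related to the pole mass without knowing the hidden spectrum. Let $G(q)$ be the connected two-point function of $\mathcal O$ at Euclidean momentum $q$. The propagator of $\phi$ is
\begin{equation}
\frac{1}{q^2+2\lambda v^2-\xi^2v^2G(q)}=\int\frac{d\varrho(m^2)}{q^2+m^2},
\label{KL}
\end{equation}
where $d\varrho\ge0$. Since $G\sim q^{2\Delta-4}$ vanishes at large $q$, the total weight of $\varrho$ is one. SM particles couple only to $\phi$, so the weight of the Higgs pole is $\kappa_V^2$, where $\kappa_V$ is the common rescaling of the Higgs couplings to fermions and gauge bosons. At $q=0$, Eq.~(\ref{KL}) reads $1/V''_{\rm eff}=\int d\varrho/m^2$. This integral is at least $\kappa_V^2/m_h^2$, and it is at most $1/m_h^2$ if nothing in this channel is lighter than the Higgs boson. Hence
\begin{equation}
\frac{\lambda_{\rm SM}}{1-\eta}\;\le\;\lambda\;\le\;\frac{\lambda_{\rm SM}}{\kappa_V^2\,(1-\eta)},
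\label{sandwich}
\end{equation}
where only the first inequality uses that assumption.

The coefficient $\xi$ has positive mass dimension $2-\Delta$, so it cannot enter the beta functions of dimensionless couplings. Above the weak scale $\lambda$ runs as in the SM. At two loops, the SM stays perturbative up to $10^{19}$ GeV for Higgs masses below $180\pm4\pm5$ GeV, with a top mass of $175\pm6$ GeV~\cite{HR}. As $\sqrt2\,m_h=177$ GeV, we take this bound to be $\lambda\le2\lambda_{\rm SM}$. Equation~(\ref{sandwich}) turns it into two conditions:
\begin{equation}
\text{necessary: }\eta\le\frac12,\quad
\text{sufficient: }\eta\le1-\frac{1}{2\kappa_V^2}.
\label{Planck}
\end{equation}
They coincide as the Higgs couplings approach their SM values. It remains to compute $\eta$.

\medskip
\noindent
{\bf The Model.}
We start with the fields of Ref.~\cite{CDJK}: a complex scalar $S$ and $N_f$ Dirac fermions, all in the fundamental representation of $SU(N)$, with
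\begin{equation}
V=\lambda_h(H^\dagger H)^2+\lambda_{hs}H^\dagger H\,S^\dagger S+\lambda_s(S^\dagger S)^2 .
\end{equation}
Here $\mathcal O=S^\dagger S$. The mechanism needs a slowly running gauge coupling. With $t=\ln\mu$, the standard two-loop equation~\cite{MV} is $dp/dt=-2p^2(b_0+b_1p)$, where
\begin{align}
b_0&=\frac{11}{3}-\frac{4N_f+1}{6N},\\
b_1&=\frac{34}{3}-\frac{10N_f+1}{3N}-\frac{(N^2-1)(N_f+1)}{N^3}.\nonumber
\end{align}
The example of Ref.~\cite{CDJK} has $N=10$, $N_f=54$ and $p=0.35$. This gives $b_0=0.05$ but $b_1p=-4.3$. Then $dp/dt\simeq24p^3$, and the solution diverges within a factor of 1.2 in scale. Slow running at such a coupling requires a fixed point~\cite{BZ}. The two-loop equation has one at $p\simeq0.33$ for $N_f=35$, but a truncated series cannot be trusted there.

We therefore take the gauge coupling to be at a fixed point and do not expand in it. We assume that the hidden sector has a ground state for $J>0$, and that $1\le\Delta<2$. The lower limit is the unitarity bound~\cite{Mack}, and it implies $k\le3$. Nothing else about the gauge group or the matter is used.

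Suppose first that $\lambda_s$ is also at its ultraviolet fixed point. The only scale in the hidden sector is then $J$, of dimension $4-\Delta$, so
\begin{equation}
\mathcal E=-c\,J^{4/(4-\Delta)} .
\end{equation}
The constant $c$ is positive, because $-d^2\mathcal E/dJ^2=G(0)>0$ by the spectral representation. Differentiating and inverting gives $J=a\,\omega^k$ with $a>0$, so that $\eta=1/k$. Equation~(\ref{min}) trades $c$ and $\xi$ for $v$, and we obtain
\begin{equation}
V_{\rm eff}=\frac{\lambda}{4}\,\phi^4\left[1-\frac4n\Big(\frac v\phi\Big)^{4-n}\right],\quad n=\frac{8}{4-\Delta}.
\label{power}
\end{equation}
As $8/3\le n<4$, there is no mass term. The effective quartic coupling $4V_{\rm eff}/\phi^4$ is positive at large $\phi$ and negative at $\phi=v$. For $\Delta\to2$ at fixed $\lambda^{(2)}$, we recover the CW form $\phi^4[\ln(\phi/v)-1/4]$.

Now displace $\lambda_s$ from the fixed point, which adds $\frac12f\mathcal O^2$ to the potential. At large $N$, correlators factorize and the term quadratic in $\mathcal O-\langle\mathcal O\rangle$ is subleading~\cite{DT}. The fixed point theory then feels the source $J+f\langle\mathcal O\rangle=J-f\omega$, and so
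\begin{equation}
J=a\,\omega^k+f\omega .
\label{gap}
\end{equation}
For $f<0$, this gives $\omega(0)=(-f/a)^{1/(k-1)}\neq0$, which generates a Higgs mass term $-\xi\omega(0)H^\dagger H$. A potential without a mass term therefore needs $f\ge0$.

In that case $\xi\omega/u$ decreases strictly from $\xi^2/2f$ to zero as $u$ grows. If $2\lambda f<\xi^2$, then $\partial_uV_{\rm eff}$ changes sign exactly once, and the electroweak vacuum is the global minimum of $V_{\rm eff}$. Setting $x=f\omega/J$ and differentiating Eq.~(\ref{gap}), we find
\begin{equation}
\eta=\frac{1}{k-(k-1)x},\qquad x\big|_{\phi=v}=\frac{2\lambda f}{\xi^2},
\label{eta}
\end{equation}
where the second equality uses Eq.~(\ref{min}). The range $0\le x<1$ corresponds to $1/k\le\eta<1$. Moreover, $dx/d\ln J=(\eta-1)x$ and $(k-1)x=k-1/\eta$. These combine into a closed flow equation,
\begin{equation}
\frac{d\eta}{d\ln J}=\eta\,(1-\eta)\,(1-k\eta),
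\label{flow}
\end{equation}
which resums all orders in $g$ and $\lambda_s$. The necessary condition in Eq.~(\ref{Planck}) now gives $k\ge2$, that is, $\Delta\le4/3$. For $f=0$ and $\kappa_V\to1$, this is also sufficient.

To connect with perturbation theory, let $\ell=N\lambda_s/16\pi^2$ and $B=N\lambda_{hs}^2/16\pi^2$. At large $N$ and without SM loops, the one-loop equations of Ref.~\cite{CDJK} become
\begin{gather}
\frac{d\lambda_h}{dt}=B,\qquad \frac{dB}{dt}=2(4\ell-3p)B,\nonumber\\
\frac{d\ell}{dt}=4(\ell-\ell_-)(\ell-\ell_+),\quad \ell_\pm=\frac{3\pm\sqrt6}{4}\,p .
\label{oneloop}
\end{gather}
At $\ell=\ell_-$ they give $\Delta=2-\sqrt6\,p$. They also leave $\lambda_h+B/[4(\ell_+-\ell)]$ constant, and this constant is our $\lambda$. At the scale of the $S$ mass, the second term dominates and $\lambda^{(2)}\simeq B/2$. Equations~(\ref{min}) and (\ref{eta}) then give, to leading order,
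\begin{equation}
1-\eta=2(\ell_+-\ell),\qquad x=\frac{\ell-\ell_-}{\ell_+-\ell_-}.
\label{match}
\end{equation}
The one-loop estimate of the required coupling is $p\ge0.27$.

Supersymmetry provides hidden sectors in which $\Delta$ is known exactly. Take $SU(N_c)$ supersymmetric QCD with $F$ flavors $Q,\tilde Q$ and a traceless $F\times F$ matrix of singlets $X$. The superpotential and the portal operator are
\begin{equation}
W=h\,{\rm tr}(X\tilde QQ),\qquad \mathcal O={\rm tr}\,\tilde QQ+{\rm h.c.}
\end{equation}
All couplings, including the portal, are classically dimensionless. The SM is not supersymmetric, but it affects this sector only through $J$ and through Higgs loops. The matrix $M=\tilde QQ$ has rank at most $N_c$, so ${\rm tr}\,M^\dagger M\ge|{\rm tr}\,M|^2/N_c$. For $F>N_c$, the potential from the $F$-terms of $X$ is thus at least $|h|^2(1/N_c-1/F)|{\rm tr}\,M|^2$, and no classical flat direction has $\mathcal O\ne0$.

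For $3N_c/2<F<3N_c$, supersymmetric QCD has a fixed point~\cite{Seiberg}. The coupling $h$ leads to another one with the same $R$ charges for the quarks, since these are fixed by anomaly cancellation and charge conjugation. We place the theory there. With $\tilde N=F-N_c$,
\begin{equation}
\Delta=3\tilde N/F ,
\end{equation}
which is at most $4/3$ for $F\le9N_c/5$. For example, $N_c=3$ and $F=5$ give $\Delta=6/5$ and $\eta=3/7$, and the sufficient condition in Eq.~(\ref{Planck}) holds whenever $\kappa_V^2\ge7/8$.

For $\Delta=1+\epsilon$ with small $\epsilon$, the model can be solved explicitly. Its Seiberg dual~\cite{Seiberg} has gauge group $SU(\tilde N)$, quarks $q,\tilde q$ and elementary mesons $M$. The traceless part of $M$ pairs up with $X$, which leaves $W=y\,\sigma\,{\rm tr}\,\tilde qq$ with $\sigma\propto{\rm tr}\,M$. The exact dimensions of $\sigma$ and $q$ are $1+\epsilon$ and $1-\epsilon/2$. Equating these to their one-loop values at large $\tilde N$ gives
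\begin{equation}
\frac{\tilde NF|y|^2}{16\pi^2}\simeq\epsilon,\qquad
\frac{\tilde N\tilde g^2}{16\pi^2}\simeq\frac\epsilon2 .
\end{equation}
The dual couplings are small and do not run.

For $\sigma\neq0$, the dual quarks are massive and sit at the origin. Gaugino condensation generates $W\propto\sigma^{F/\tilde N}=\sigma^{3/\Delta}$. Scale and $R$ invariance fix the K\"ahler potential to be proportional to $|\sigma|^{2/\Delta}$. In terms of the canonical field $\varphi\propto\sigma^{1/\Delta}$, we have $W=A\varphi^3$, where $A\sim e^{-8\pi^2/\tilde N\tilde g^2}\sim e^{-1/\epsilon}$ up to powers. The smallness of $A$ keeps the $F$-term of $\varphi$ far below the squared quark mass, which justifies this description. Minimizing over the phase of $\varphi$ and writing $|\varphi|=s/\sqrt2$, we get
\begin{equation}
V=\tfrac14\lambda\phi^4+\tfrac94|A|^2s^4-\tfrac12\tilde\xi\,\phi^2s^\Delta,
\end{equation}
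with $\tilde\xi\propto|\xi|$. This is the potential postulated in Ref.~\cite{Lee}. Eliminating $s$ reproduces Eq.~(\ref{power}).

The minimum has $\lambda v^2=\tilde\xi s^\Delta$ and $18|A|^2s^4=\Delta\lambda v^4$. With $r=v/s$, the mass matrix of $(\phi,s)$ is
\begin{equation}
\lambda v^2\begin{pmatrix}2&-\Delta r\\-\Delta r&\frac12\Delta(4-\Delta)r^2\end{pmatrix}.
\end{equation}
Since $r\propto|A|^{1/2}$ is small, the heavier state is the Higgs boson, with $\lambda\simeq\lambda_{\rm SM}$ and $1-\kappa_V^2\simeq\Delta^2r^2/4$. For $\epsilon$ of a few percent, $s$ is still well below the Planck scale. This model thus reaches the Planck scale with every loop parameter small. Its hidden gauge and flavor symmetries are unbroken, and all hidden states become massive without any added scale. It does, however, contain a light scalar of mass squared $\Delta(2-\Delta)\lambda v^2r^2$. The potential (\ref{power}) applies only below that mass, and the on-shell self-couplings of the Higgs boson are close to those of the SM.

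\medskip
\noindent
{\bf Self-couplings of the Higgs boson.}
Let $V_j=\partial_u^jV_{\rm eff}$ at the minimum. Since $V_1=0$, the chain rule turns Eq.~(\ref{defs}) into
\begin{equation}
\kappa_3=1+\frac{2uV_3}{3V_2},\qquad
\kappa_4=1+\frac{4uV_3}{V_2}+\frac{4u^2V_4}{3V_2}.
\label{chain}
\end{equation}
Define $R_j=(J^j/\omega)\,d^j\omega/dJ^j$. Equations~(\ref{Veff}) and (\ref{min}) give $V_2=\lambda(1-\eta)/2$, $uV_3=-\lambda R_2/2$ and $u^2V_4=-\lambda R_3/2$. The $R_j$ satisfy $R_1=\eta$ and $R_{j+1}=dR_j/d\ln J+(\eta-j)R_j$. Using Eq.~(\ref{flow}) twice,
\begin{align}
R_2&=-k\eta^2(1-\eta),\nonumber\\
R_3&=k\eta^3(1-\eta)(2+2k-3k\eta).
\end{align}
Substitution into Eq.~(\ref{chain}) yields Eq.~(\ref{main}).

At fixed $k$, both ratios increase with $\eta$. This is clear for $\kappa_3$. For $\kappa_4$,
\begin{equation}
\frac{\partial\kappa_4}{\partial\eta}=8k\eta\left[1-(1+k)\eta+2k\eta^2\right],
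\end{equation}
and the discriminant $k^2-6k+1$ of the bracket is negative for $1\le k\le3$. The smallest values therefore occur at $\eta=1/k$, where
\begin{equation}
\kappa_3=1+\frac{2}{3k},\qquad \kappa_4=1+\frac{4}{3k}+\frac{4}{3k^2}.
\label{fixed}
\end{equation}
Unitarity, $k\le3$, gives the lower limits in Eq.~(\ref{window}), whatever the scale of the Landau pole. The largest values allowed by Eq.~(\ref{Planck}) occur at $\eta=1/2$, where $\kappa_3=1+k/6$ and $\kappa_4=1+2k/3-k^2/12$. Both increase with $k$, and $k=3$ gives the upper limits. When all hidden couplings are at the fixed point, Eq.~(\ref{fixed}) implies the parameter-free relation
\begin{equation}
\kappa_4=3\kappa_3^2-4\kappa_3+2,
\end{equation}
and the upper limits tighten to $\kappa_3\le4/3$ and $\kappa_4\le2$.

As a check, we expand Eq.~(\ref{main}) using $k\simeq1+\sqrt6\,p$ and Eq.~(\ref{match}):
\begin{equation}
\kappa_3\simeq\tfrac53+\tfrac23(4\ell-3p),\quad
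\kappa_4\simeq\tfrac{11}{3}+4(4\ell-3p).
\end{equation}
Reference~\cite{CDJK} gives the first corrections as $\hat\lambda_h''/6\lambda^{(2)}$ and $\hat\lambda_h''/\lambda^{(2)}$, where $\hat\lambda_h''$ is the second logarithmic derivative of the effective quartic coupling. With $\hat\lambda_h''=dB/dt$ and $\lambda^{(2)}=B/2$, the two results agree.

The largest SM effect is the top loop. After a shift of $\lambda$, it adds $\frac14b\,\phi^4[\ln(\phi/v)-\frac14]$ to the potential, with $b=-6y_t^4/16\pi^2$. This term is stationary at $v$ by itself. It contributes $b/2$ to $\lambda^{(2)}$ and has the leading CW ratios. With $\rho=b/2\lambda^{(2)}$, it follows that
\begin{equation}
\kappa_3\to(1-\rho)\kappa_3+\tfrac53\rho,\quad
\kappa_4\to(1-\rho)\kappa_4+\tfrac{11}{3}\rho .
\end{equation}
For $y_t=0.94$ and $\lambda^{(2)}\simeq\lambda_{\rm SM}$ we have $\rho\simeq-0.115$. The ranges in Eq.~(\ref{window}) move to $1.17\le\kappa_3\le1.48$ and $1.35\le\kappa_4\le2.09$.

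For illustration, take the parameters $p=0.35$ and $\ell=0$ of Ref.~\cite{CDJK}, with the one-loop values $\Delta=1.14$ and $x=-0.11$ as input. Then $\eta=0.37$, which satisfies the necessary condition. Including the top loop, we find $\kappa_3=1.18$ and $\kappa_4=1.44$, close to the two-loop numerical results of that paper. Because $x<0$, however, this point has a dynamically generated mass term. It accounts for a fraction $[-x/(1-x)]^{1/(k-1)}\simeq0.22$ of the condensate $\omega$ at the minimum.

\medskip
\noindent
{\bf Discussion and Conclusions.}
The CW Higgs potential can be found in closed form at the strong hidden couplings that the Planck scale demands. The hidden gauge dynamics enters only through $\Delta$. Reaching the Planck scale becomes a condition on this dimension, and the self-couplings are confined to a narrow range that excludes both the SM values and the leading CW values.

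The remaining SM loops give small corrections. Higgs loops make $f$ run, changing $x$ by about $\lambda/2\pi^2\simeq0.01$ per unit of $t$, so $f$ should be understood as renormalized at the weak scale. The anomalous dimension of $H^\dagger H$, about $0.05$, acts like a shift of $\Delta$. Including these effects, the top loop and the error on the SM bound, we estimate that the boundary $\Delta=4/3$ is uncertain by about $0.1$. The upper limits in Eq.~(\ref{window}) share this uncertainty. For $\Delta$ close to 2, the portal decays too slowly to be separated from the SM running. That is the weakly coupled regime, where the low Landau pole is already known~\cite{Endo,Helmboldt,CDJK}.

The solution has limits. The couplings (\ref{defs}) are defined at zero momentum, as in Ref.~\cite{CDJK}. They approximate the on-shell couplings only if the hidden states are well above $m_h$, and scale invariance fixes neither those masses nor $\kappa_V$. Masses added for the hidden fermions, for instance to close invisible Higgs decays, introduce a second scale and must lie well below the $S$ mass for our formulas to apply. Finally, we have not shown that a fixed point with $\Delta\le4/3$ exists in the nonsupersymmetric model, and our calculable supersymmetric example has a scalar lighter than the Higgs boson. A controlled example with all hidden states above $m_h$ remains to be found. Any such example in the class solved here must obey Eqs.~(\ref{main}) and (\ref{window}).

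\end{document}
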